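\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\tT}{\mathrm T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Global ML-Estimation of Location, Scatter Matrix and Degree of Freedom
of the Student-$t$ Distribution in Polynomial Time}
\author{Claude}
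\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the joint maximum likelihood estimation of the degree of freedom $\nu$,
the location $\mu$ and the scatter matrix $\Sigma$ of the multivariate Student-$t$
distribution. The problem is nonconvex, and the guarantees for the EM algorithm and
its alternatives concern only critical points. We prove that it can be solved
globally in polynomial time. Given any weighted sample in any dimension, our
algorithm decides whether the likelihood is bounded. If it is, the algorithm returns
parameters whose log-likelihood is within $\eps$ of the supremum. The running time
is polynomial in the input length and in $\log(1/\eps)$. This holds on the whole range
$\nu>0$ if the location is known, and on the usual range $\nu\ge1$ if it is estimated.
The proof rests on a monotonicity property of the path traced by the estimators
for fixed $\nu$. We also show that a global method is needed: already in dimension
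two, every finite set of degrees of freedom is the exact set of ML estimates of some
weighted sample. Finally, we prove that the critical points on the path are isolated,
which yields the convergence of the whole sequence of iterates for two known algorithms.
\end{abstract}

%------------------------------------------
\section{Introduction}
%------------------------------------------
The Student-$t$ distribution is the standard replacement for the normal distribution
when data have heavy tails or contain outliers. Its use in robust statistical
modeling was promoted in \cite{LLT89}, and in image processing it underlies the
multivariate myriad filters of \cite{LS19}. The degree of freedom $\nu$ determines how
strongly outlying samples are downweighted, so one wants to learn it from the data
together with the location $\mu$ and the scatter matrix $\Sigma$.

For \emph{fixed} $\nu$, maximum likelihood (ML) estimation is well understood. Kent and
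Tyler \cite{KT91} proved existence and uniqueness of the estimator under a condition
on the mass of subspaces, for $\nu>0$ if the location is known and for $\nu>1$ if it
is not, see also \cite{DSW09}. For $\nu<1$ and unknown location, uniqueness can fail
\cite{KTV94}, and for small $\nu$ the likelihood is unbounded \cite{FS99}. It is
therefore customary to require $\nu\ge1$ when $\mu$ is estimated. In the boundary cases
$\nu=0$ and $\nu=1$, respectively, the problem amounts to putting vectors into radial
isotropic position. This is a convex problem in suitable variables \cite{Ba98}, and it
can be solved in polynomial time, as can related geometric programs
\cite{BLNW20,DR24,HM13,SV19}.

For \emph{unknown} $\nu$, the available methods are local. They include the EM and ECME
algorithms \cite{LLT89,LR95} and the aEM, MMF and GMMF algorithms of Hasannasab,
Hertrich, Laus and Steidl \cite{HHLS}, whose paper is our starting point. For $\mu=0$
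and samples in general position, these authors proved that either a joint estimator
exists or the Gaussian limit is optimal. They also showed that their algorithms
decrease the negative log-likelihood, and that cluster points of the aEM and MMF
iterates are critical points.

However, these results do not say whether the ML estimator itself can be computed. One
can of course solve the problem on a grid of values of $\nu$. But the general bound for
the size of such a grid at accuracy $\eps$ is of order $\eps^{-1/2}$ \cite{GMLS12},
which is exponential in the number of digits. Following the solution path is not
obviously better, since the path of a convex problem with one parameter can have
exponential complexity, as it does for the lasso \cite{MY12}.

In this paper we show that the joint problem is solvable in polynomial time in the
Turing model (Theorem~\ref{thm:main}). The dimension is part of the input, the
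dependence on the accuracy is polynomial in $\log(1/\eps)$, and we need no statistical
model, general position or condition number. We are not aware of an earlier result of
this kind for unknown $\nu$. The reason is not a hidden unimodality: with $3N+3$ weighted
samples in the plane, the likelihood can have exactly $N$ global maximizers at
prescribed degrees of freedom (Theorem~\ref{thm:many}). The reason is that the weights
of the E-step at the optimum, suitably scaled, all increase with $\nu$. Their logarithms
therefore trace a path of polynomial length. Moreover, the path extends holomorphically
to discs whose radius is, up to a polynomial factor, the reciprocal of its speed. So
polynomially many local interpolants describe the entire profile likelihood. For unknown
location and $\nu<1$ we obtain only an additive approximation
(Corollary~\ref{cor:small}), and the exact problem in that range is left open.

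We borrow several ideas from the literature on scaling problems. The Laplacian structure
of the Hessian and its stability in the maximum norm were used in \cite{CMTV17,JLT25}. There
the stability is one of quadratic forms, while we need it in an operator norm. Our a priori
bound is in the spirit of the diameter bounds in \cite{SV19}, and M-matrices were exploited
for path following in \cite{Vl25}.

We proceed as follows. In Section~\ref{sec:profile} we express the profile likelihood as a
minimum over weights. Section~\ref{sec:path} treats the path of optimal weights. In
Section~\ref{sec:crit} we construct samples with many ML estimators and show that critical
points are isolated. The algorithm and the main theorem are given in Section~\ref{sec:alg},
which does not depend on Section~\ref{sec:crit}. Two lemmas are proved in the appendix.

%------------------------------------------
\section{Profile Likelihood of the Student-$t$ Distribution}\label{sec:profile}
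%------------------------------------------
Let $x_1,\dots,x_n\in\R^d$ be samples with weights $w$ in the open probability simplex
$\mathring\Delta_n$, and let $w_{\min}:=\min_iw_i$. With
$\delta_i:=(x_i-\mu)^\tT\Sigma^{-1}(x_i-\mu)$, the negative log-likelihood function in the
normalization of \cite{HHLS} is
\[
L(\nu,\mu,\Sigma):=2\log\Gamma\big(\tfrac\nu2\big)-2\log\Gamma\big(\tfrac{d+\nu}2\big)-\nu\log\nu
+(d+\nu)\sum_{i=1}^nw_i\log(\nu+\delta_i)+\log|\Sigma|,
\]
where $\nu>0$, the matrix $\Sigma$ is symmetric positive definite, and $|\Sigma|$ is its
determinant. We treat two settings at once, using the lifting of \cite{KT91}:
\begin{itemize}
\item[(K)] known location $\mu=0$: we put $k:=d$ and $z_i:=x_i$;
\item[(U)] unknown location $\mu\in\R^d$: we put $k:=d+1$ and $z_i:=(x_i^\tT,1)^\tT$.
\end{itemize}
We abbreviate $s:=d+\nu-k$, so that $s=\nu$ in (K) and $s=\nu-1$ in (U).

\begin{Assumption}\label{ass}
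The vectors $z_1,\dots,z_n$ span $\R^k$.
\end{Assumption}

This is assumed throughout. If it fails, the samples lie in a hyperplane through an
admissible $\mu$. Shrinking $\Sigma$ in the normal direction then shows that $L$ is unbounded
from below for every $\nu$.

Our object of study is the \emph{profile}
\[
P(\nu):=\inf_{\mu,\Sigma}L(\nu,\mu,\Sigma).
\]
For $p\in\mathring\Delta_n$, let $\mu_p:=0$ in (K) and $\mu_p:=\sum_ip_ix_i$ in (U), and let
\[
\Sigma_p:=\sum_{i=1}^np_i(x_i-\mu_p)(x_i-\mu_p)^\tT,\qquad M(u):=\sum_{i=1}^nu_iz_iz_i^\tT .
\]
In both settings $|\Sigma_p|=|M(p)|>0$. With $\KL(w,p):=\sum_iw_i\log(w_i/p_i)\ge0$, we define
\begin{align*}
G(\nu,p)&:=\log|M(p)|+(d+\nu)\KL(w,p),\qquad g(\nu):=\inf_{p\in\mathring\Delta_n}G(\nu,p),\\
h(\nu)&:=2\log\Gamma\big(\tfrac\nu2\big)-2\log\Gamma\big(\tfrac{d+\nu}2\big)-\nu\log\nu+(d+\nu)\log(d+\nu).
\end{align*}

\begin{Lemma}\label{lem:profile}
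For all $\nu>0$ the following holds.
\begin{itemize}
\item[i)] $P(\nu)=h(\nu)+g(\nu)$, and $L(\nu,\mu_p,\Sigma_p)\le h(\nu)+G(\nu,p)$ for all $p\in\mathring\Delta_n$.
\item[ii)] The function $g$ is nondecreasing and right-continuous, and $-2d/\nu^2\le h'(\nu)<0$.
\end{itemize}
Moreover, $h'$ is holomorphic for $\operatorname{Re}\nu>0$, with $|h'(\nu)|\le2/\operatorname{Re}\nu$.
\end{Lemma}

\begin{proof}
i) Jensen's inequality gives
\[
\sum_iw_i\log(\nu+\delta_i)\le\log\Big(\nu+\sum_ip_i\delta_i\Big)+\KL(w,p),
\]
with equality if $p_i$ is proportional to $w_i/(\nu+\delta_i)$. Now fix $p$ and put
$a:=(|\Sigma_p|/|\Sigma|)^{1/d}$. By the inequality of arithmetic and geometric means,
$\sum_ip_i\delta_i\ge\tr(\Sigma^{-1}\Sigma_p)\ge da$ and $\nu+da\ge(d+\nu)a^{d/(d+\nu)}$. Hence
\[
(d+\nu)\log\Big(\nu+\sum_ip_i\delta_i\Big)+\log|\Sigma|\ge(d+\nu)\log(d+\nu)+\log|\Sigma_p|,
\]
with equality for $(\mu,\Sigma)=(\mu_p,\Sigma_p)$. This gives the second claim. The first
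follows by interchanging the infima over $p$ and over $(\mu,\Sigma)$.

ii) As an infimum of nondecreasing affine functions, $g$ is nondecreasing and upper
semicontinuous, hence right-continuous. Let $\psi$ be the digamma function and
$\phi:=\psi-\log$. Then $h'(\nu)=\phi(\frac\nu2)-\phi(\frac{d+\nu}2)$. By Binet's formula,
$\phi(x)=-\int_0^\infty b(y)\e^{-xy}\dd y$ with $b(y)=(1-\e^{-y})^{-1}-y^{-1}\in(0,1)$. Thus
\[
h'(\nu)=-\int_0^\infty b(y)\,(1-\e^{-dy/2})\,\e^{-\nu y/2}\dd y ,
\]
and all claims on $h'$ follow from $0<1-\e^{-dy/2}\le\min\{1,dy/2\}$.
\end{proof}

%------------------------------------------
\section{Existence and Monotonicity of the Solution Path}\label{sec:path}
%------------------------------------------
In this section, we describe how the minimizer of $G(\nu,\cdot)$ depends on $\nu$. We write
$\|\cdot\|$ for the maximum norm on $\C^n$ and for its operator norm. Exponentials and
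logarithms of vectors are taken componentwise. For $I\subseteq\{1,\dots,n\}$, let $\one_I$ be
the indicator vector, $w(I):=\sum_{i\in I}w_i$, and $\rk I$ the rank of $(z_i)_{i\in I}$.

For $t\in\R^n$ and $u=\e^t$ we consider
\[
\Xi(t):=\log|M(u)|+\sum_{i=1}^nu_i .
\]
Call a set $B$ of $k$ indices a \emph{basis} if $b_B:=\det((z_i)_{i\in B})^2>0$. By the
Cauchy--Binet formula, $|M(u)|=\sum_Bb_Bu^B$, where $u^B:=\prod_{i\in B}u_i$. Let $X=\one_B$
for a random basis $B$ drawn with probability $b_Bu^B/|M(u)|$. Differentiation gives
\begin{equation}\label{eq:derivs}
\nabla\Xi(t)=\E X+u,\qquad H(t):=\nabla^2\Xi(t)=\Cov(X)+\diag(u),
\end{equation}
where $\E X_i=u_iz_i^\tT M(u)^{-1}z_i$ and $\Cov(X_i,X_j)=-u_iu_j(z_i^\tT M(u)^{-1}z_j)^2$ for
$i\ne j$. Since $\sum_iX_i=k$, the matrix $H(t)$ is symmetric with nonpositive off-diagonal
entries and row sums $u_i>0$. It is thus a strictly diagonally dominant M-matrix. In
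particular it is positive definite, and
\begin{equation}\label{eq:Mmatrix}
H(t)^{-1}\ge0\ \text{ entrywise},\qquad \|H(t)^{-1}\|\le1/\min_iu_i .
\end{equation}

We are interested in the equation
\begin{equation}\label{eq:path}
\nabla\Xi(t)=(d+\nu)\,w .
\end{equation}
Its solvability is governed by the threshold
\begin{equation}\label{eq:threshold}
\nu_*:=\max_{I\subsetneq\{1,\dots,n\}}\frac{k-\rk I}{w(I^c)}-d .
\end{equation}
The choice $I=\emptyset$ shows that $\nu_*\ge k-d$, so that $s\ge\nu-\nu_*$. If any $k$ of the
$z_i$ are linearly independent and $\max_iw_i\le1/k$, then $\nu_*=k-d$. We fix a number $D$
with $\sum_Bb_B\le D\min_Bb_B$, where $B$ runs over the bases, and put $C:=kD+n$.

The inequality $\nu>\nu_*$ is the condition of Kent and Tyler, and the existence and uniqueness of
the minimizer in the next theorem are due to them \cite{KT91}. We include a proof, since we
need the monotonicity and the bound \eqref{eq:apriori}.

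\begin{Theorem}\label{thm:path}
\begin{itemize}
\item[i)] If $k-d<\nu<\nu_*$, then $P(\nu)=-\infty$.
\item[ii)] Equation \eqref{eq:path} has a real solution if and only if $\nu>\nu_*$. The solution
$t(\nu)$ is unique and real analytic, and each of its components is nondecreasing in $\nu$. With
$\sigma:=\min\{1,(\nu-\nu_*)w_{\min}\}$ we have
\begin{equation}\label{eq:apriori}
-n\log(C/\sigma)\le t_i(\nu)\le\log\nu,\qquad i=1,\dots,n.
\end{equation}
\item[iii)] Let $\nu>\nu_*$. Then $p=p(\nu):=\e^{t(\nu)}/s$ minimizes $G(\nu,\cdot)$. The pair
$(\mu_p,\Sigma_p)$ minimizes $L(\nu,\cdot,\cdot)$ and is its only critical point. Further,
\begin{equation}\label{eq:Pprime}
g'(\nu)=\KL(w,p(\nu))=\sum_{i=1}^nw_i\big(\log w_i+\log s-t_i(\nu)\big).
\end{equation}
\end{itemize}
\end{Theorem}

\begin{proof}
i) Choose a proper subset $I$ with $(d+\nu)w(I^c)<k-\rk I$. It is nonempty because $d+\nu>k$. Let
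$p$ be proportional to $\one_I+\e^{-\tau}\one_{I^c}$. Every basis has at least $k-\rk I$ elements in
$I^c$. Therefore $G(\nu,p)\le\big((d+\nu)w(I^c)-k+\rk I\big)\tau+O(1)$, which tends to $-\infty$ as
$\tau\to\infty$.

ii) Let $t$ solve \eqref{eq:path} and $u=\e^t$. Summing the equations with index in $I^c$ gives
\begin{equation}\label{eq:sum}
(d+\nu)\,w(I^c)=\E\,\#(B\setminus I)+\sum_{i\notin I}u_i .
\end{equation}
For every proper subset $I$ the right-hand side exceeds $k-\rk I$, so $\nu>\nu_*$. For
$I=\emptyset$ we get $\sum_iu_i=s\le\nu$, which proves the upper bound in \eqref{eq:apriori}.

For the lower bound, assume $u_1\ge\dots\ge u_n$. Then $u_1\ge s/n\ge\sigma/C$. Let $1\le j<n$ and
$I=\{1,\dots,j\}$. Suppose that a basis $B$ has fewer than $\rk I$ elements in $I$. Then some $z_i$
with $i\in I$ lies outside the span of $(z_l)_{l\in B\cap I}$. Hence $i$ can replace an element of
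$B\setminus I$, and the new basis $B'$ satisfies $u^{B'}\ge u^Bu_j/u_{j+1}$. So $B$ has probability at
most $(b_B/b_{B'})\,u_{j+1}/u_j$, and all such $B$ together have probability at most
$Du_{j+1}/u_j$. By \eqref{eq:threshold} and \eqref{eq:sum},
\[
k-\rk I+\sigma\le(d+\nu)\,w(I^c)\le k-\rk I+kD\,\frac{u_{j+1}}{u_j}+nu_{j+1}.
\]
Thus $u_{j+1}\ge(\sigma/C)\min\{u_j,1\}$, and induction yields $u_n\ge(\sigma/C)^n$.

Solutions of \eqref{eq:path} are the minimizers of the strictly convex function
$E_\nu(t):=\Xi(t)-(d+\nu)w^\tT t$, so there is at most one. For any fixed basis $B$ we have
$\log|M(\e^t)|\ge\log b_B+\sum_{i\in B}t_i$. Hence $E_\nu$ is coercive if $(d+\nu)w_{\min}>1$. The set
of $\nu\in(\nu_*,\infty)$ for which a solution exists is therefore nonempty. It is open by the implicit
function theorem and relatively closed by \eqref{eq:apriori}, so it is the whole interval. The implicit
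function theorem also gives analyticity and $t'(\nu)=H(t(\nu))^{-1}w$, which is nonnegative by
\eqref{eq:Mmatrix}.

iii) Writing $\e^t=\lambda p$ with $\lambda>0$ and $p\in\mathring\Delta_n$, we have
\[
E_\nu(t)=G(\nu,p)+\lambda-s\log\lambda-(d+\nu)\sum_iw_i\log w_i .
\]
So $p(\nu)$ minimizes $G(\nu,\cdot)$, and differentiating $g(\nu)=G(\nu,p(\nu))$ gives
\eqref{eq:Pprime}. By Lemma~\ref{lem:profile}, the corresponding pair minimizes $L(\nu,\cdot,\cdot)$.

Let $(\mu,\Sigma)$ be any critical point of $L(\nu,\cdot,\cdot)$ and put $p_i:=(d+\nu)w_i/(\nu+\delta_i)$.
The critical point equations say that $\Sigma=\sum_ip_i(x_i-\mu)(x_i-\mu)^\tT$ and, in (U), that
$\sum_ip_i(x_i-\mu)=0$. The first implies $\sum_ip_i\delta_i=d$, and hence $\sum_ip_i=1$. Thus
$(\mu,\Sigma)=(\mu_p,\Sigma_p)$ and $z_i^\tT M(p)^{-1}z_i=\delta_i+k-d$. For $u=sp$ we obtain
$\E X_i+u_i=p_i(\delta_i+\nu)=(d+\nu)w_i$. By ii), this means that $p=p(\nu)$.
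\end{proof}

Next we show that the path is holomorphic on a disc whose radius depends only on $n$, $k$ and the local
speed of the path. The smallest eigenvalue of the Hessian, which may be exponentially small, does not
enter. The proof uses Lemma~\ref{lem:stable} from the appendix. From now on,
\[
\kappa:=\frac1{48nk^2}.
\]

\begin{Theorem}\label{thm:local}
Let $\nu>\nu_*$ and let $a\in\R^n$ satisfy $\|a-t(\nu)\|\le\kappa/8$. Put $\beta:=\|H(a)^{-1}w\|$ and let
$0<\rho\le\kappa/(4\beta)$. For $\nu'\in\C$ with $|\nu'-\nu|\le\rho$, define
\begin{equation}\label{eq:T}
T_{\nu'}(t):=t-H(a)^{-1}\big(\nabla\Xi(t)-(d+\nu')w\big)
\end{equation}
on the ball $U:=\{t\in\C^n:\|t-a\|\le\kappa\}$. Then the following holds.
\begin{itemize}
\item[i)] The map $T_{\nu'}$ is $\frac12$-Lipschitz, and $\|T_{\nu'}(t)-a\|\le\frac{15}{16}\kappa$ for $t\in U$.
\item[ii)] We have $\nu-\rho>\nu_*$. The fixed point of $T_{\nu'}$ equals $t(\nu')$ for real $\nu'$ and is
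holomorphic for $|\nu'-\nu|<\rho$.
\item[iii)] For real $\nu'$ we have $\|t(\nu')-t(\nu)\|\ge\frac23\beta\,|\nu'-\nu|$.
\end{itemize}
\end{Theorem}

\begin{proof}
i) By Lemma~\ref{lem:stable}, $T_{\nu'}$ is holomorphic near the convex set $U$ and its Jacobian has norm
at most $\frac12$ on $U$. Since $T_\nu$ fixes $t(\nu)$,
\[
\|T_{\nu'}(a)-a\|\le\|T_\nu(a)-T_\nu(t(\nu))\|+\|t(\nu)-a\|+\beta\rho
\le\frac\kappa{16}+\frac\kappa8+\frac\kappa4=\frac{7\kappa}{16}.
\]
Adding $\kappa/2$ gives the claim.

ii) The iterates of $T_{\nu'}$ starting at $a$ are holomorphic in $\nu'$ and converge uniformly to the fixed
point. For real $\nu'$ they are real, so their limit is a real solution of \eqref{eq:path}. By
Theorem~\ref{thm:path}, we get $\nu'>\nu_*$ and the limit is $t(\nu')$.

iii) We have $t(\nu')-t(\nu)=T_\nu(t(\nu'))-T_\nu(t(\nu))+(\nu'-\nu)H(a)^{-1}w$. Together with i), this yields
$\beta|\nu'-\nu|\le\frac32\|t(\nu')-t(\nu)\|$.
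\end{proof}

%------------------------------------------
\section{Critical Points of $L$}\label{sec:crit}
%------------------------------------------
By Theorem~\ref{thm:path}, the critical points of $L$ with $\nu>\nu_*$ correspond one-to-one to the zeros
of $P'$. In this section, we show that there can be arbitrarily many of them, and that they are always isolated.

Our examples are discretizations of a distribution whose profile is constant. Let $W$ be the Lambert
function, defined by $W(\theta)\e^{W(\theta)}=\theta$ for $\theta>0$. Let $\pi_0$ be the law of
$\frac{\sin v}v\e^{v\cot v}$ for $v$ uniformly distributed on $(0,\pi)$. Its support is $[0,\e]$. By
\cite{KJC11}, see also \cite{Me20},
\begin{equation}\label{eq:Lambert}
W(\theta)=\int f_\theta\dd\pi_0,\qquad f_\theta(y):=\log(1+\theta y),\qquad\theta>0 .
\end{equation}
(The proof in \cite{Me20} is for small $\theta$. This suffices, since both sides are analytic on $(0,\infty)$.)

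We also use the existence of upper principal representations \cite[Chapter~II, \S3]{KS66}. Let $V$ be a space of
continuous functions on $[0,\e]$ of dimension $2N+1$ whose nonzero elements have at most $2N$ zeros. Then, for every
finite positive measure with infinite support, there is a positive measure with the same integrals on $V$ which
consists of $N$ atoms in $(0,\e)$ and one atom at $\e$.

\begin{Theorem}\label{thm:many}
Let $0<\nu_1<\dots<\nu_N$. There exist $n=3N+3$ pairwise linearly independent samples in $\R^2$ with weights
$w_i\le\frac13$ such that the global minimizers of $L$ in setting {\rm(K)} are exactly
\[
(\nu,\mu,\Sigma)=\big(\nu_j,\;0,\;\tfrac12\e^{-2/\nu_j}\,\mathrm{Id}\big),\qquad j=1,\dots,N.
\]
If $\nu_1>1$, the same holds in setting {\rm(U)} on the range $\nu>1$.
\end{Theorem}

\begin{proof}
\textbf{Step 1: The radii.} Put $\theta_j:=(2/\nu_j)\e^{2/\nu_j}$, so that $W(\theta_j)=2/\nu_j$. Let $V$ be spanned
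by $1$ and the functions $f_\theta$ and $\partial_\theta f_\theta$ at $\theta=\theta_1,\dots,\theta_N$. The derivatives
in $y$ of the latter are $\theta_j/(1+\theta_jy)$ and $1/(1+\theta_jy)^2$. They form a basis of the proper rational
functions with denominator $\prod_j(1+\theta_jy)^2$. So $\dim V=2N+1$, and by Rolle's theorem a nonzero element of $V$
has at most $2N$ zeros in $[0,\e]$. Let $\pi_1$ be the upper principal representation of $\pi_0$. It is a probability
measure because $1\in V$. The function
\[
R(\theta):=\int f_\theta\dd\pi_1-W(\theta)
\]
satisfies $R(\theta_j)=R'(\theta_j)=0$ by \eqref{eq:Lambert}. We claim that $R(\theta)>0$ for all other $\theta>0$.

Enlarge $V$ by one function $f$, which is either $f_\theta$ with $\theta\notin\{\theta_1,\dots,\theta_N\}$, or
$\partial^2_\theta f_\theta$ at some $\theta_j$. This raises the degree of the common denominator by one. So the
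enlarged space has dimension $2N+2$, and its nonzero elements have at most $2N+1$ zeros in $[0,\e]$, counted with
multiplicity. It contains a nonzero element with double zeros at the $N$ interior atoms of $\pi_1$ and a zero at $\e$.
This element has no further zeros, so it does not change sign. Its integral vanishes for $\pi_1$ but not for $\pi_0$.
Hence $\int f\dd\pi_1\ne\int f\dd\pi_0$. This shows that $R$ vanishes only at the $\theta_j$ and that
$R''(\theta_j)\ne0$. Consequently $R$ does not change sign. Since $\pi_1$ has no atom at $0$ and
$\log\theta=W(\theta)+\log W(\theta)$, we have $R(\theta)=\log W(\theta)+O(1)\to\infty$ as $\theta\to\infty$. The claim follows.

\textbf{Step 2: The samples.} For each atom $y_l$ of $\pi_1$, take the three points of squared norm $y_l$ with polar
angles $\alpha_l$, $\alpha_l+\frac{2\pi}3$, $\alpha_l+\frac{4\pi}3$, and give each a third of the mass of $y_l$. We choose
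distinct $\alpha_l\in[0,\frac\pi3)$, which makes the samples pairwise linearly independent. A point has weight at most
$\frac13$ and an affine line has weight at most $\frac23$. By \eqref{eq:threshold}, $\nu_*=0$ in (K) and $\nu_*=1$ in (U).

For $\nu>\nu_*$, the minimizer of $L(\nu,\cdot,\cdot)$ is unique and hence invariant under the rotation by $\frac{2\pi}3$.
So it has the form $\mu=0$, $\Sigma=(\nu\theta)^{-1}\mathrm{Id}$ with $\theta>0$. For such parameters and
$\xi:=\nu W(\theta)/2$ we compute
\[
L=-2\log\frac{\nu\theta}2+(2+\nu)\big(W(\theta)+R(\theta)\big)=2(\xi-\log\xi)+(2+\nu)R(\theta)\ge2 .
\]
Equality holds if and only if $\xi=1$ and $R(\theta)=0$, that is, if and only if $(\nu,\theta)=(\nu_j,\theta_j)$ for some $j$.
\end{proof}

These samples satisfy \cite[Assumption~3.1]{HHLS}. Since the $N$ minimizers are strict, $N$ local minimizers persist under
small perturbations of the weighted sample. If we move a small mass $\tau$ to one more triangle, of squared radius $y$, their
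values become $2+\tau(2+\nu_j)(f_{\theta_j}(y)-2/\nu_j)+o(\tau)$. These are distinct if $y$ is large, and then $N-1$ of the
minimizers are not global. Approximating the weights by rational numbers and repeating samples gives such examples with equal
weights.

For $\pi_0$ itself we have $R=0$, and every $\nu$ is optimal. This cannot happen for finitely many samples.

\begin{Theorem}\label{thm:isolated}
Every critical point of $L$ with $\nu>\nu_*$ is isolated.
\end{Theorem}

\begin{proof}
Since $P'$ is analytic on $(\nu_*,\infty)$, it suffices to show that it does not vanish identically. Otherwise,
\eqref{eq:Pprime} gives
\[
-h'(\nu)=\sum_iw_i\log\big(w_i/p_i(\nu)\big),\qquad\nu>\nu_* .
\]
The vector $\e^{t(\nu)}$ is the unique positive solution of a system of polynomial equations in $u$ and $\nu$. So each $p_i$
is semialgebraic, and hence a branch of a nonzero algebraic function. Continue the identity analytically along a path in the
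half-plane $\operatorname{Re}\nu>0$ which avoids the finitely many zeros, poles and branch points of these functions and which
approaches $0$ along a line segment. By Puiseux expansion, the right-hand side is $O(\log(1/|\nu|))$ on this segment. But
$-h'(\nu)\sim2/\nu$ because of the pole of $\psi$ at $0$. This is a contradiction.
\end{proof}

This strengthens the convergence theorem of \cite{HHLS}.

\begin{Corollary}
In setting {\rm(U)}, suppose that a sequence generated by the aEM or the MMF algorithm of \cite{HHLS} has a cluster point with
$\nu>\nu_*$. Then the whole sequence converges to this point.
\end{Corollary}

\begin{proof}
By \cite[Lemma~5.6 and Theorem~5.7]{HHLS}, the iteration map is continuous, and every cluster point is a critical point of $L$
and a fixed point. Choose a compact ball $U_1$ in the parameter space, centered at the given cluster point, which contains no
other critical point. Every sufficiently small concentric open ball $U_2$ is mapped into $U_1$. Only finitely many iterates lie
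in the compact set $U_1\setminus U_2$, since it contains no cluster point. So once a sufficiently late iterate lies in $U_2$,
all further iterates do.
\end{proof}

%------------------------------------------
\section{Algorithm}\label{sec:alg}
%------------------------------------------
We now turn to the global minimization of $L$. The input consists of rational samples and weights, an accuracy
$\eps\in(0,1)$ which is a power of two, and a rational lower bound $\nu_0\ge k-d$. That is, $\nu_0\ge0$ in (K) and
$\nu_0\ge1$ in (U). We want to approximate
\[
L^*:=\inf\{L(\nu,\mu,\Sigma):\nu\ge\nu_0,\ \nu>0\}.
\]
The infimum need not be attained, for instance if the Gaussian limit is optimal. We call a quantity \emph{polynomial} if it is
bounded by a polynomial in the binary length of the input and in $\log(1/\eps)$.

Let $q$ be the least common denominator of $\nu_0$, the weights and the entries of the samples. The numbers $q^{2k}b_B$ are
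integers, so we may take $D:=q^{2k}|\sum_iz_iz_i^\tT|$. Then $\log C$ is polynomial. We choose a power of two $\eta$ with
\begin{equation}\label{eq:eta}
\eta<q^{-2},\qquad\eta\,\big(\log(\nu_0+1)+n+\Lambda\big)\le\eps,\qquad\text{where }\
\Lambda:=n\log\frac C{\eta\,w_{\min}} .
\end{equation}
This is possible with $\log(1/\eta)$ and $\Lambda$ polynomial. Further, we put
\[
\nu_{\min}:=\nu_0+\eta,\qquad
\nu_{\max}:=\Big\lceil\max\Big\{\nu_0+2,\ \frac{2d}\eps,\ \frac{16}{\kappa\,w_{\min}}\Big\}\Big\rceil .
\]

\textbf{Algorithm~\ref{alg}} starts at the Gaussian estimator, which corresponds to $p=w$, and follows the path towards
heavier tails. On each step it replaces the profile by an interpolation polynomial. The degree $m$ and the working precision are
specified in the proof below. Vectors $a$ and $t$ are stored through rational vectors $\e^a$ and $\e^t$.

\begin{algorithm}[!ht]
\caption{Global ML-Estimation by Path Following}\label{alg}
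\begin{algorithmic}
\State \textbf{Input:} $x_1,\dots,x_n\in\mathbb Q^d$, rational $w\in\mathring\Delta_n$, $\nu_0$, $\eps$
\State \textbf{Initialization:} $\nu=\nu_{\max}$, $\e^a=(d+\nu_{\max})\,w$
\While{$\nu>\nu_{\min}$}
\If{$\min_i\e^{a_i}<\frac12\e^{-\Lambda}$} \Return ``$L^*=-\infty$''
\EndIf
\State \textbf{Step size:} $\beta=\|H(a)^{-1}w\|$, \ $\rho=$ largest power of two $\le\kappa/(4\beta)$,
\State \hspace{1em} $\nu^-=\max\{\nu-\rho/8,\ \nu_{\min}\}$
\State \textbf{Profile:} approximate $t$ and $P$ at $m+1$ equidistant nodes of $[\nu^-,\nu]$ by iterating \eqref{eq:T}
\State \textbf{Search:} store an $\eps$-minimizer of the interpolation polynomial on $[\nu^-,\nu]$ and its value
\State \textbf{Update:} $a=$ approximation of $t(\nu^-)$ with error at most $\kappa/8$, \ $\nu=\nu^-$
\EndWhile
\State $\hat\nu=$ stored point with the smallest value, \ $p=$ rational approximation of $p(\hat\nu)$
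\State \Return $(\hat\nu,\mu_p,\Sigma_p)$
\end{algorithmic}
\end{algorithm}

The following theorem is our main result. The factor $5$ is removed by rescaling $\eps$, and Assumption~\ref{ass} can be checked
beforehand by Gaussian elimination.

\begin{Theorem}\label{thm:main}
In both settings {\rm(K)} and {\rm(U)}, Algorithm~\ref{alg} can be carried out deterministically with a number of bit operations
that is polynomial in the input length and in $\log(1/\eps)$. It reports $L^*=-\infty$ if and only if this is the case. Otherwise
it returns rational parameters with $\hat\nu>\nu_0$ and
\[
L(\hat\nu,\mu_p,\Sigma_p)\le L^*+5\eps .
\]
\end{Theorem}

\begin{proof}
\textbf{Step 1: An invariant.} At the start of every pass of the loop we have
\begin{equation}\label{eq:invariant}
\nu>\nu_*,\qquad\|a-t(\nu)\|\le\kappa/8 .
\end{equation}
Initially, $\nu_*\le k/w_{\min}<\nu_{\max}$. By \eqref{eq:derivs} and \eqref{eq:path}, $\e^{t_i(\nu_{\max})}$ lies between
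$\e^{a_i}-1$ and $\e^{a_i}$. Since $\e^{a_i}\ge16/\kappa$, this gives \eqref{eq:invariant}. The invariant is preserved by
Theorem~\ref{thm:local}\,ii) and the update rule.

\textbf{Step 2: The number of passes.} Consider the passes which get beyond the test for unboundedness. In each of them,
\eqref{eq:invariant} and \eqref{eq:apriori} yield
\begin{equation}\label{eq:range}
-\Lambda-1\le t_i(\nu)\le\log\nu_{\max},\qquad i=1,\dots,n .
\end{equation}
In each of them except possibly the last, $\nu-\nu^-=\rho/8>\kappa/(64\beta)$. By Theorem~\ref{thm:local}\,iii), some component
of $t$ then changes by at least $\kappa/96$. All components are monotone by Theorem~\ref{thm:path}, so $\sum_it_i$ decreases by at
least $\kappa/96$. By \eqref{eq:range}, the number of these passes is at most
\[
1+\frac{96\,n}\kappa\big(\Lambda+1+\log\nu_{\max}\big)=O\big(n^2k^2(\Lambda+\log\nu_{\max})\big),
\]
which is polynomial.

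\textbf{Step 3: The unbounded case.} Let $\nu_0<\nu_*$. Then $L^*=-\infty$ by Theorem~\ref{thm:path}\,i). Both $\nu_0$ and $\nu_*$
are fractions with denominator at most $q$, so $\nu_*-\nu_0\ge q^{-2}>\eta$ and $\nu_{\min}<\nu_*$. By \eqref{eq:invariant}, the
algorithm never reaches $\nu_{\min}$. By Step~2, it must stop with the report $L^*=-\infty$.

Now let $\nu_0\ge\nu_*$. Then \eqref{eq:apriori} gives $t_i(\nu)\ge-\Lambda$ for all $\nu\ge\nu_{\min}$. So the report is never
made, and the intervals $[\nu^-,\nu]$ cover $[\nu_{\min},\nu_{\max}]$.

\textbf{Step 4: The ends of the range.} Still let $\nu_0\ge\nu_*$. For $\nu\ge\nu_{\max}$, Lemma~\ref{lem:profile} gives
$P(\nu)\ge P(\nu_{\max})-2d/\nu_{\max}\ge P(\nu_{\max})-\eps$. For $0<x\le\eta$, we obtain from \eqref{eq:Pprime} and
\eqref{eq:apriori} that
\[
0\le g'(\nu_0+x)\le\log(\nu_0+1)+n\log\frac C{x\,w_{\min}} .
\]
By \eqref{eq:eta}, the integral of this bound over $(0,\eta)$ is at most $\eps$. Since $g$ is right-continuous and $h$ is
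decreasing, we get $P(\nu)\ge P(\nu_{\min})-\eps$ for all positive $\nu\in[\nu_0,\nu_{\min}]$. Hence $L^*$ is finite and
\begin{equation}\label{eq:ends}
\min_{[\nu_{\min},\nu_{\max}]}P\le L^*+\eps .
\end{equation}

\textbf{Step 5: Interpolation.} Consider any pass which gets beyond the test. By Theorem~\ref{thm:local}\,ii), we have
$\rho<\nu-\nu_*\le s$. Also $s\ge\eta$, since $\nu\ge\nu_{\min}$. On the disc $|\nu'-\nu|\le\rho/2$, the real parts of $\nu'$ and of
$d+\nu'-k$ are therefore at least $\eta/2$. By Lemma~\ref{lem:profile}, Theorem~\ref{thm:local}, \eqref{eq:Pprime} and
\eqref{eq:range}, the function $P'=h'+g'$ extends holomorphically to this disc. It is bounded there by
\[
K:=\frac4\eta+\log n+\Big(\log\frac{2\nu_{\max}}\eta+1\Big)+\big(\Lambda+2+\log\nu_{\max}\big).
\]
Every point of $[\nu^-,\nu]$ has distance at least $3\rho/8$ from the boundary of the disc. Cauchy's estimate gives
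$|P^{(m+1)}|\le m!\,K\,(3\rho/8)^{-m}$ on this interval. So the error of interpolation at $m+1$ nodes is at most
\[
\frac{(\rho/8)^{m+1}}{(m+1)!}\;m!\,K\,(3\rho/8)^{-m}\le\nu_{\max}K\,3^{-m}.
\]
This is at most $\eps/2$ for some polynomial $m$. The Lagrange basis polynomials for equidistant nodes are bounded by $m^m$ on the
interval. We compute the values at the nodes with error at most $\eps/(2(m+1)m^m)$. Then the computed polynomial differs from $P$ by
at most $\eps$ on $[\nu^-,\nu]$.

If $\nu_0\ge\nu_*$, it follows that $P(\hat\nu)\le\min_{[\nu_{\min},\nu_{\max}]}P+3\eps$. By \eqref{eq:ends}, this gives
$P(\hat\nu)\le L^*+4\eps$. For $\nu\le\nu_{\max}$, the Cauchy--Binet formula shows that
\begin{equation}\label{eq:Lip}
|G(\nu,p)-G(\nu,\tilde p)|\le(k+d+\nu_{\max})\,\|\log p-\log\tilde p\| .
\end{equation}
We choose the final $p\in\mathring\Delta_n$ with $\|\log p-\log p(\hat\nu)\|\le\eps/(k+d+\nu_{\max})$. Then
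Lemma~\ref{lem:profile}\,i) yields $L(\hat\nu,\mu_p,\Sigma_p)\le P(\hat\nu)+\eps\le L^*+5\eps$.

\textbf{Step 6: The cost of a pass.} The number $\e^{-\Lambda}$ is rational. The entries of $\nabla\Xi(t)$ and $H(t)$ are rational
functions of $\e^t$, which are evaluated exactly by linear algebra. By \eqref{eq:Mmatrix} and the test, $\beta\le2\e^\Lambda$. Hence
$\rho$ is a power of two between $\kappa\e^{-\Lambda}/16$ and $\nu_{\max}$. All endpoints and nodes are thus rational numbers of
polynomial length.

One application of \eqref{eq:T} multiplies $\e^t$ componentwise by the exponential of a rational vector. We round the result so that
$t$ changes by at most $\gamma\le\kappa/32$. By Theorem~\ref{thm:local}\,i), the rounded iterates starting at $a$ stay in $U$, and after
$j$ steps their error is at most $2^{-j}\kappa+2\gamma$. By \eqref{eq:range}, they can be stored with
$O(\Lambda+\log\nu_{\max}+\log(1/\gamma))$ bits per entry. So $t(\nu')$, and with it $p(\nu')$, can be computed to any polynomial number
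of digits in polynomial time. By \eqref{eq:Lip}, the same holds for $P(\nu')=h(\nu')+G(\nu',p(\nu'))$. Here we use that $\exp$ on bounded
arguments, and $\log$ and $\log\Gamma$ on positive rationals, can be evaluated in polynomial time \cite[Chapter~4]{BZ10}. All accuracies
required above amount to polynomially many digits.

Finally, a rational $\eps$-minimizer of a univariate rational polynomial on an interval is found in polynomial time by isolating and
refining the real zeros of its derivative \cite[Chapter~10]{BPR06}. Together with Step~2, this completes the proof.
\end{proof}

The algorithm approximates $P$ uniformly on $[\nu_{\min},\nu_{\max}]$, so it provides the entire profile likelihood and not only a
minimizer. Its constants were chosen to keep the proof short, and we make no claim about its practical speed. For comparison, the EM
algorithm is not polynomial even when it approaches the infimum. For $d=1$ and the two equally weighted samples $\pm1$, its iterates from
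the standard initialization are $\mu=0$, $\Sigma=1$, and $\nu$ grows by one in each step. The error after $r$ steps is then of order $1/r$.

It remains to consider unknown location with $\nu<1$, where the convexity behind Theorem~\ref{thm:path} is lost. Here we have the following
weaker statement.

\begin{Corollary}\label{cor:small}
In setting {\rm(U)}, let $\nu_0\ge0$ be any rational number. One can decide in polynomial time whether $L^*=-\infty$, and otherwise compute
parameters with $\nu>\nu_0$ and $L\le L^*+\log(d+1)+\eps$.
\end{Corollary}

\begin{proof}
Let $L_j^*\ge L^*$ be the infimum under the constraint $\mu=x_j$. It is the infimum in setting (K) for the samples $x_i-x_j$, so
Theorem~\ref{thm:main} applies to it. For $p\in\mathring\Delta_n$ we have
\[
\Big|\sum_ip_i(x_i-x_j)(x_i-x_j)^\tT\Big|=|\Sigma_p|\,\big(1+(x_j-\mu_p)^\tT\Sigma_p^{-1}(x_j-\mu_p)\big).
\]
The average of the last factor over $j$ with weights $p_j$ is $d+1$, so the factor is at most $d+1$ for some $j$.
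Lemma~\ref{lem:profile}\,i) holds for all $\nu>0$ and gives $\min_jL_j^*\le L^*+\log(d+1)$. It therefore suffices to run
Algorithm~\ref{alg} for each $j$ with accuracy $\eps/8$, and to return the best result up to an error of $\eps/8$.
\end{proof}

%------------------------------------------
\appendix
\section{Auxiliary Lemmas}
%------------------------------------------

\begin{Lemma}\label{lem:cut}
Let $H\in\R^{n\times n}$ be symmetric with nonpositive off-diagonal entries and row sums $u_i>0$. Then every $y\in\C^n$ satisfies
\[
\|y\|\le n\max_{I\ne\emptyset}\frac{|\one_I^\tT Hy|}{\one_I^\tT H\one_I}.
\]
\end{Lemma}

\begin{proof}
Denote the maximum by $c$. After multiplying $y$ by a complex number of modulus one, we can assume that $\|y\|$ is one of its entries.
Passing to the real part does not increase $c$, so we can also assume that $y$ is real. Let $\tau_0:=0$ and let $\tau_1<\tau_2<\dots$ be
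the distinct positive entries of $y$. For $I=\{i:y_i\ge\tau_l\}$ with $l\ge1$ we have
\begin{align*}
\one_I^\tT Hy&=\sum_{i\in I,\,j\notin I}|H_{ij}|\,(y_i-y_j)+\sum_{i\in I}u_iy_i\\
&\ge(\tau_l-\tau_{l-1})\Big(\sum_{i\in I,\,j\notin I}|H_{ij}|+\sum_{i\in I}u_i\Big)
=(\tau_l-\tau_{l-1})\,\one_I^\tT H\one_I .
\end{align*}
Thus $\tau_l-\tau_{l-1}\le c$. Summing over $l$ gives $\|y\|\le nc$.
\end{proof}

\begin{Lemma}\label{lem:stable}
Let $a\in\R^n$ and $t\in\C^n$ with $\|t-a\|\le\kappa=1/(48nk^2)$. Then $|M(\e^t)|\ne0$, so that $\nabla\Xi$ and $H$ are holomorphic near
$t$, and
\[
\|H(a)^{-1}H(t)-\mathrm{Id}\|\le\tfrac12 .
\]
\end{Lemma}

\begin{proof}
Put $\zeta:=t-a$ and $u:=\e^a$, and let $X$ be the indicator vector of the random basis belonging to $u$. Since
$|X^\tT\zeta|\le k\kappa\le\frac1{48}$, we have $|\e^{X^\tT\zeta}-1|\le1.1\,k\kappa$. Hence the quotient of determinants
$|M(\e^t)|/|M(u)|=\E\,\e^{X^\tT\zeta}$ is not zero, and the complex random variable
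\[
f:=\e^{X^\tT\zeta}\big/\,\E\,\e^{X^\tT\zeta}\qquad\text{satisfies}\qquad\E f=1,\quad|f-1|\le\vartheta:=3k\kappa<1 .
\]
Differentiating twice gives $H(t)=\E[fXX^\tT]-\E[fX]\,\E[fX]^\tT+\diag(\e^t)$.

Fix a nonempty set $I$ and $y\in\C^n$ with $\|y\|\le1$. Put $Y:=X^\tT y$, so that $|Y|\le k$. Put $Z:=X^\tT\one_I-j$, where $j$ is an
integer nearest to $\E X^\tT\one_I$. The variable $Z$ is integer valued and $|\E Z|\le\frac12$. Therefore
\[
\E|Z|\le\E Z^2=\Var Z+(\E Z)^2\le\Var Z+\tfrac12\E|Z|,
\]
and thus $\E|Z|\le2\Var Z$. Using $\E f=1$, we can write
\[
\one_I^\tT\big(H(t)-H(a)\big)y=\E[(f-1)ZY]-\big(\E[fZ]\,\E[fY]-\E Z\,\E Y\big)+\sum_{i\in I}u_i(\e^{\zeta_i}-1)y_i .
\]
The three terms are bounded in modulus by $\vartheta k\,\E|Z|$, by $(2\vartheta+\vartheta^2)k\,\E|Z|$ and by $2\kappa\sum_{i\in I}u_i$,
respectively. Consequently
\[
\big|\one_I^\tT\big(H(t)-H(a)\big)y\big|\le8\vartheta k\Var Z+2\kappa\sum_{i\in I}u_i\le24k^2\kappa\;\one_I^\tT H(a)\one_I .
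\]
Now Lemma~\ref{lem:cut} shows that the vector $H(a)^{-1}(H(t)-H(a))y$ has norm at most $24nk^2\kappa=\frac12$.
\end{proof}

\end{document}
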